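\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}
\newcommand{\Ex}{\mathbb E}
\newcommand{\bR}{\underline{R}}

\title{Almost linear homomorphism counting in monotone classes of hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For which patterns, and on which classes of inputs, can homomorphisms be counted in almost linear time? The known answers each treat one family of inputs, such as all hypergraphs or those of bounded degeneracy, and their lower bounds rest on fine-grained conjectures.

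We answer the question for \emph{every} pattern hypergraph and \emph{every} class closed under taking subhypergraphs, in the model of arithmetic circuits with weights on the hyperedges. For inputs with $m$ hyperedges, circuits of size $m^{1+o(1)}$ exist exactly when the homomorphisms can be counted by inclusion--exclusion over a bounded number of tree decompositions with tables of size $m^{1+o(1)}$. If a circuit only has to produce the right monomials, with arbitrary nonzero coefficients, then such circuits exist exactly when tables of this size cover all the homomorphisms. So on a monotone class, fast matrix multiplication and other algebraic methods never reach almost linear size unless dynamic programming does.

The lower bounds assume one statement about dense matrix multiplication, $\omega(1,1,q)>q+1$ for all $q$. A proof of this statement was recently announced.
\end{abstract}

\section{Introduction}

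Counting the homomorphisms from a fixed pattern to a large input is the common core of subgraph counting and of join evaluation in databases. On large inputs, the first thing one wants to know about a pattern is whether it can be counted in about the time it takes to read the input.

The answer depends on the inputs as much as on the pattern. Acyclic patterns are easy on all inputs \cite{Yan81}. On graphs of bounded degeneracy, the easy patterns are those with no induced cycle of length six or more \cite{Bre21,BGLSS22}. The threshold on the cycle length rises along a hierarchy of sparser classes \cite{PS25a}. Paul-Pena and Seshadhri \cite{PS25} determined the easy patterns for hypergraphs of bounded $l$-degeneracy, for each $l$. Each of these classifications is tailored to its inputs. Each lower bound also needs a class rich enough to encode an arbitrary instance of triangle or simplex detection, and a conjecture that this problem is hard.

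The question raised in \cite{PS25} is broader than any of these cases, since it lets the pattern and the class vary together. We take it in the following form.

\begin{center}
\emph{Given any pattern and any class of inputs closed under deletions,\\ what decides whether counting has almost linear cost?}
\end{center}

\subsection{Main result}

A \emph{homomorphism} from a hypergraph $H$ to a hypergraph $G$ is a map $x:V(H)\to V(G)$ that sends every hyperedge onto a hyperedge. The pattern $H$ is fixed and has no isolated vertices, and $m$ is the number of hyperedges of $G$. We write $x_B$ for the restriction of $x$ to $B$. The weighted count is the polynomial
\[
P_{H,G}=\sum_{x\text{ homomorphism}}\ \prod_{e\in E(H)} w_{e,x_e}.
\]
With all weights equal to $1$ it is the number of homomorphisms. Other weights give colored counts and sum-product queries.

We measure cost by the size of an arithmetic circuit over $\mathbb C$ in the variables $w$. The circuit may depend on $G$ in any way. A class $\cG$ is \emph{monotone} if it is closed under deleting hyperedges and vertices. A quantity is \emph{almost linear} on $\cG$ if it is $O_\varepsilon(m^{1+\varepsilon})$ for every $\varepsilon>0$.

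\begin{definition}\label{def:plan}
A \emph{plan} for $(H,G)$ is a tree decomposition of $H$ with at most $|V(H)|+|E(H)|$ bags, together with a \emph{table} of maps $B\to V(G)$ for each bag $B$. Its \emph{output} is the set of maps $x:V(H)\to V(G)$ such that $x_B$ is in the table of $B$ for all bags $B$. We require the output to consist of homomorphisms. The \emph{size} of a plan is the total size of its tables.
\end{definition}

Dynamic programming along the tree sums the monomials of the output, with a circuit that is linear in the size of the plan and has no subtractions \cite{Yan81}. We show that plans account for all almost linear circuits.

Let $\omega(1,1,q)$ be the exponent of multiplying an $n\times n$ matrix by an $n\times n^q$ matrix over $\mathbb C$. The size of the input shows that it is at least $q+1$.

\begin{assumption}\label{ass}
For every integer $q\ge1$, we have $\omega(1,1,q)>q+1$.
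\end{assumption}

Following the bound $\omega\le 9/4$ \cite{Ope26}, Uzna\'nski \cite{Uzn26} proved that $\omega(1,1,q)\le q+1+\frac1{4q}$. A matching lower bound by Vassilevska Williams \cite{VW26} is reported in \cite{MM26}. That bound implies Assumption~\ref{ass} and makes our theorems unconditional. We know it only through this report, so we keep the assumption explicit.

\begin{theorem}[Main Theorem]\label{thm:main}
Suppose that Assumption~\ref{ass} holds. For every hypergraph $H$ there is a constant $c_H$ such that the following are equivalent for every monotone class $\cG$.
\begin{enumerate}
\item The polynomials $P_{H,G}$, $G\in\cG$, have arithmetic circuits of almost linear size.
\item For each $G\in\cG$, the indicator function of the set of homomorphisms is an integer combination of the indicator functions of the outputs of at most $c_H$ plans of almost linear size.
\end{enumerate}
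\end{theorem}

A \emph{support polynomial} has the same monomials as $P_{H,G}$, with arbitrary nonzero coefficients. Testing whether it vanishes after setting some weights to zero solves the detection problem. For this easier task the signs disappear from the criterion.

\begin{theorem}[Characterization for detection]\label{thm:support}
Suppose that Assumption~\ref{ass} holds. For every $H$ and every monotone class $\cG$, the following are equivalent.
\begin{enumerate}
\item Each $G\in\cG$ has a support polynomial with an arithmetic circuit of almost linear size.
\item For each $G\in\cG$, the set of homomorphisms is the union of the outputs of at most $c_H$ plans of almost linear size.
\end{enumerate}
\end{theorem}

Adding up the plans in the second condition gives a circuit without subtractions that approximates $P_{H,G}$ within a factor $c_H$ on all nonnegative weights.

The criterion is especially simple when one tree decomposition suffices. The \emph{clique completion} of $H$ is the graph in which two vertices are adjacent if they share a hyperedge.

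\begin{corollary}\label{cor:chordal}
Suppose that Assumption~\ref{ass} holds and that the clique completion of $H$ is chordal. Then the conditions of Theorems~\ref{thm:main} and~\ref{thm:support} hold if and only if, for each maximal clique $K$, the homomorphisms have almost linearly many restrictions to $K$. In particular, a clique or a simplex can be counted with almost linear circuits on a monotone class if and only if it has almost linearly many homomorphisms.
\end{corollary}
\begin{proof}
Every tree decomposition has a bag containing $K$, so the condition is necessary. If it holds, a clique tree with these restrictions as tables is a single plan that outputs all the homomorphisms.
\end{proof}

Our method also gives explicit bounds for individual inputs. If every edge of a graph lies in $\Theta(D)$ triangles, then counting weighted triangles in that particular graph needs circuits of size $\Omega(mD^{\omega-2})$. See Theorem~\ref{thm:simplex}.

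\subsection{Perspectives on Definition~\ref{def:plan} and Theorem~\ref{thm:main}}

{\bf Bounded degeneracy:} Suppose that $H$ contains an $l$-obstruction of \cite{PS25}, with core vertices $c_1,\dots,c_k$ and connected sets $D_1,\dots,D_k$. Apply the gadget of that paper to the complete $k$-partite $(k-1)$-uniform hypergraph with parts of size $n$. The result has bounded $l$-degeneracy, $O(n^{k-1})$ hyperedges, and a homomorphism for each $y\in[n]^k$. In this homomorphism, the image of any vertex of $U_j=\{c_j\}\cup\bigcup_{i\ne j}D_i$ determines $y_j$. The sets $U_j$ are connected and pairwise intersect, so every tree decomposition has a bag that meets all of them. A plan of size $s$ therefore outputs at most $s$ of these $n^k$ homomorphisms. Theorem~\ref{thm:support} now gives the lower bound of \cite{PS25} for arithmetic circuits, without the Simplex Detection Conjecture. The theorems apply equally to every monotone subclass, including those that contain no such gadget.

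{\bf Why several plans:} Map the $4$-cycle $abcd$ into $K_{2,t}$. Either $a,c$ or $b,d$ go to the small side. Each kind of homomorphism has a plan of size $O(t)$, which uses the corresponding diagonal as a separator. A single plan for both kinds has size $\Omega(t^2)$. In general the outputs of the plans may overlap, which is the reason for the signs. We do not know whether a cover can always be turned into a signed sum, that is, whether the conditions of our two theorems coincide for all patterns.

{\bf Why monotone classes:} The complete tripartite graph with parts of sizes $n,n,n^{0.1}$ has about $m^{1.05}$ triangles. Yet it has circuits of size $m^{1+o(1)}$, by rectangular matrix multiplication \cite{Cop82}. So the theorems fail for arbitrary classes. The hard inputs are subgraphs in which the sizes have been balanced.

{\bf The model:} Since circuits may depend on $G$, our lower bounds hold even after unlimited preprocessing of the unweighted input. The upper bounds are of the same kind. They give almost linear evaluation once the plans are known, and finding the plans can be as hard as finding the triangles of a graph that has few of them. We prove no lower bound for general RAM algorithms, or for algorithms that only compute the unweighted count.

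\subsection{Related work}

Bressan, Goldberg, Meeks and Roth \cite{BGMR24} classified pattern counting on monotone graph classes with respect to fixed-parameter tractability. Linear time dichotomies under functional dependencies and partition constraints appear in \cite{FD26}. Choosing tree decompositions according to the data goes back to Marx \cite{Mar13} and to the PANDA algorithm \cite{ANS17}. Fan, Koutris and Zhao \cite{FKZ24} proved lower bounds for semiring circuits on worst-case inputs. Such bounds need not survive subtraction. For example, simplices can be counted faster than by exhaustive search \cite{Fis26,ALPPW26}.

Support polynomials correspond to the support rank of Cohn and Umans \cite{CU13}. Assumption~\ref{ass} is an algebraic counterpart of the unbalanced triangle hypothesis of Bringmann and Carmeli \cite{BC22}. A criterion based on inclusion--exclusion also appears in the dichotomy of Dalvi and Suciu \cite{DS12}.

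We borrow three tools. Partitions into regular sets are from \cite{ANSTV07,Mar13}. Carrying information along connected sets of pattern vertices is the idea behind the embeddings of \cite{Mar13,FKZ23}. Most importantly, the substitution in Lemma~\ref{lem:share} is the separation construction from OpenAI's proof of $\omega\le9/4$ \cite{Ope26}. We use it for lower bounds, and we apply it to hyperedges whose weights are constants.

\section{Technical overview}

\subsection{Spread instances}

If plans do not exist, we can delete hyperedges and subtract small plans until a cyclic problem remains. That problem has a \emph{spread} family of solutions, in which the image of a hyperedge leaves polynomially many choices for every other vertex. This reduction is in \S\ref{sec:plans}. The main step, Theorem~\ref{thm:core}, shows that every spread instance has a subinstance that needs superlinear circuits.

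\subsection{Labels}

A spread instance need not contain any dense substructure, and it may have many solutions outside the spread family. These use the same hyperedges as the solutions we want, so they cannot simply be deleted.

We color the vertices at random so that each surviving solution carries one \emph{label} per hyperedge $e$ of the pattern. This label is visible to every hyperedge except $e$. The labels thus behave like the vertices of a simplex. We then take a smallest family of solutions in which each label remains completely unpredictable to its own hyperedge.

\subsection{The hardness}

Lemma~\ref{lem:share} reveals to each hyperedge the label that it misses. After that, we may delete hyperedges separately for each vector of labels. By the minimality of our family, such deletions remove all the interfering solutions and leave a matrix of almost full rank between two hyperedges. Revealing the labels costs several copies of the circuit, but it also creates inner products, and these assemble into a rectangular matrix product. Assumption~\ref{ass} says that this product costs more than the copies would if the circuit were almost linear.

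\section{Preliminaries}

\subsection{Instances}

From now on a pattern is a pair $H=(V,E)$, where $E$ is an indexed family of nonempty sets that covers $V$. Repeated hyperedges are allowed. Connectivity refers to the clique completion. The pattern is \emph{acyclic} if its hyperedges can be arranged as the bags of a tree decomposition, and \emph{cyclic} otherwise.

An \emph{instance} $I$ gives a finite set $R_e$ of maps on $e$, called \emph{tuples}, for each $e\in E$. Its size is $|I|=\sum_e|R_e|$. A \emph{solution} is a map $x$ on $V$ with $x_e\in R_e$ for all $e$. A \emph{subinstance} is obtained by deleting tuples. We put $P_I=\sum_x\prod_e w_{e,x_e}$, summed over the solutions, and define support polynomials and plans as before. For a set $\cS$ of solutions, let $\cS_B=\{x_B:x\in\cS\}$.

A hypergraph $G$ defines an instance of size $O(m)$, in which $R_e$ consists of the maps from $e$ onto a hyperedge of $G$. Its solutions are the homomorphisms.

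\subsection{Asymptotic conventions}

We work with sequences of instances of size $O(n)$, indexed by an infinite set of integers $n$. We suppress the index and pass to subsequences freely. A subset is \emph{dense} if it is an $n^{-o(1)}$ fraction of the whole.

An instance is \emph{cheap} if each subinstance $I'$ has a support polynomial with a circuit of size $|I'|\,n^{o(1)}$, uniformly in $I'$. It is \emph{exactly cheap} if this holds for $P_{I'}$ itself.

Let $G$ range over a sequence in a monotone class $\cG$, with $n=m$. A subinstance $I'$ uses at most $|I'|$ hyperedges of $G$, and these form a hypergraph $G'\in\cG$. Setting weights to zero in a circuit for $G'$ gives a circuit for $I'$. Hence condition~1 of Theorem~\ref{thm:support} makes the instance of $G$ cheap, and condition~1 of Theorem~\ref{thm:main} makes it exactly cheap. This is our only use of monotonicity.

\subsection{Tensors}

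Let $\bR$ denote the border rank of a trilinear form over $\mathbb C$, and let
\[
\langle C,C,D\rangle=\sum_{i,j\in[C]}\sum_{l\in[D]}\xi_{ij}\,y_{il}\,z_{jl}
\]
be the matrix multiplication tensor. We use the following standard facts \cite[Chapters 7, 14, 15]{BCS97}.
\begin{itemize}
\item A trilinear form with a circuit of size $s$ has rank $O(s)$ (Strassen, Baur--Strassen).
\item Border rank is subadditive, and it does not increase under limits or under linear substitutions in each of the three groups of variables.
\item $\bR(\langle C,C,C^q\rangle)\ge C^{\omega(1,1,q)}$ (Bini).
\item A direct sum of $t$ copies of $\langle C,C,C\rangle$ has border rank at least $tC^\omega$ (Sch\"onhage).
\end{itemize}
Put $\delta_q=\omega(1,1,q)-q-1$. If $1\le D\le C^q$, then $\langle C,C,C^q\rangle$ is a sum of at most $2C^q/D$ restrictions of $\langle C,C,D\rangle$. Therefore
\begin{equation}\label{eq:mm}
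\bR(\langle C,C,D\rangle)\ \ge\ \tfrac12\,D\,C^{1+\delta_q}.
\end{equation}

\section{Pieces and lists}

A \emph{$B$-fiber} of a set of solutions is a class of solutions with the same restriction to $B$. The set is \emph{$\Delta$-regular} if, for every $B\subseteq V$, the sizes of its $B$-fibers differ by a factor of at most $\Delta$.

\begin{lemma}\label{lem:regular}
There is $\Delta=(\log n)^{O(1)}$ such that every set of solutions can be partitioned into at most $\Delta$ sets that are $\Delta$-regular.
\end{lemma}
\begin{proof}
Let $\cA$ be the set. Classify its elements by the sizes of their $2^{|V|}$ fibers, rounded down to powers of two. There are at most $\Gamma=(\log n)^{O(1)}$ classes. Take a largest class, with rounded sizes $d_B$. It meets at most $|\cA|/d_B$ of the $B$-fibers. Within this class, repeatedly delete any $B$-fiber with fewer than $d_B/(2^{|V|+1}\Gamma)$ remaining elements. This removes at most $|\cA|/(2\Gamma)$ elements. At least $|\cA|/(2\Gamma)$ remain, and they form a $2^{|V|+2}\Gamma$-regular set. Remove this set from $\cA$ and repeat $O(\Gamma\log n)$ times.
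\end{proof}

\begin{definition}
A \emph{piece} is a sequence $\cS$ of nonempty $n^{o(1)}$-regular sets of solutions, defined on some subsequence, for which $h(B)=\lim\log_n|\cS_B|$ exists for all $B\subseteq V$. The function $h$ is its \emph{profile}. We write $h(A\mid B)=h(A\cup B)-h(B)$.
\end{definition}

In a piece, each $B$-fiber has size $n^{h(V)-h(B)+o(1)}$ and has $n^{h(A\mid B)+o(1)}$ restrictions to $A$. The profile is a limit of normalized Shannon entropies, so it is monotone and submodular. By Lemma~\ref{lem:regular}, every nonempty set of solutions has a dense piece, and a dense subset of a piece contains a piece with the same profile. A diagonal argument shows that the profiles of the pieces of an instance form a compact set.

When we choose an extremal piece, we compare it with the pieces on all subsequences, and then we pass to its own subsequence. It remains extremal there.

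\begin{lemma}[Sampling]\label{lem:sample}
Let $\cS$ be a piece with profile $h$, let $A\subseteq V$, and let $0\le\theta\le h(A)$. Then $\cS$ contains a piece with profile
\[
h'(B)=\min\{h(B),\ h(A\cup B)-\theta\}.
\]
\end{lemma}
\begin{proof}
Put each element of $\cS_A$ into one of $N=\lceil n^\theta\rceil$ buckets independently at random, and put $x$ in the bucket of $x_A$. For $x\in\cS$ and $B\subseteq V$, the expected number of elements of $\cS$ in the same bucket and the same $B$-fiber as $x$ is at most
\begin{equation}\label{eq:fiber}
n^{h(V)-h(A\cup B)+o(1)}+n^{h(V)-h(B)-\theta+o(1)}=n^{h'(V)-h'(B)+o(1)}.
\end{equation}
By Markov's inequality, we can fix the buckets so that a set $\cT$ of at least half the elements of $\cS$ obeys all these bounds up to a constant factor.

Let $\cT_j$ and $W_{B,j}$ be the parts of $\cT$ and $\cS_{A\cup B}$ in bucket $j$. Choose $j$ with probability $|\cT_j|/|\cT|$. Then
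\[
\Ex\frac1{|\cT_j|}\le\frac N{|\cT|}
\qquad\text{and}\qquad
\Ex\frac{|W_{B,j}|}{|\cT_j|}\le\frac{|\cS_{A\cup B}|}{|\cT|}.
\]
Some $j$ obeys all these bounds up to a constant factor. Together with \eqref{eq:fiber} for $B=\emptyset$, they give $|\cT_j|=n^{h'(V)+o(1)}$ and $|W_{B,j}|\le n^{h(A\cup B)-\theta+o(1)}$. So $\cT_j$ has at most $n^{h'(B)+o(1)}$ restrictions to $B$, and its fibers are bounded by \eqref{eq:fiber}. Any dense piece in $\cT_j$ has profile $h'$.
\end{proof}

A \emph{list family} for a pair $(e,B)$ assigns to each tuple in $R_e$ a list of at most $n^{o(1)}$ maps on $B$. A solution $x$ is \emph{listed} if $x_B$ is in the list of $x_e$. A piece with $h(B\mid e)=0$ is entirely listed by some family. If $h(B\mid e)>0$, then any family lists only an $o(1)$ fraction of the piece.

\begin{lemma}[Deleting tuples]\label{lem:delete}
Consider a bounded number of list families, each declared either \emph{forbidden} or \emph{unique}. Let $\cS$ be a set of solutions, none of which is listed by a forbidden family. Then there is a subinstance $I'$ with the following properties.
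\begin{itemize}
\item A dense subset of $\cS$ consists of solutions of $I'$.
\item No solution of $I'$ is listed by a forbidden family.
\item For each unique family, say for $(e,B)$, there is a partial function $\phi$ choosing an entry from the lists such that a solution $x$ of $I'$ is listed if and only if $x_B=\phi(x_e)$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\Delta=n^{o(1)}$, $\Delta\ge1$, bound the total length of the lists attached to the tuples of any one solution. Keep each pair (vertex, value) independently with probability $p=1/(2\Delta)$. Call a map \emph{present} if all its values are kept. Retain a tuple if it is present, its forbidden lists have no present entry, and each of its unique lists has at most one present entry. Let $\phi$ choose that entry. Every restriction of a solution of $I'$ is present, so the last two properties hold.

A solution $x\in\cS$ survives if it is present and no entry of its lists, other than a restriction of $x$, is present. This has probability at least $p^{|V|}(1-p\Delta)=n^{-o(1)}$.
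\end{proof}

\section{Sharing a label}

Fix three distinct hyperedges, called the \emph{legs}. Let $Q=\sum_xc_x\prod_ew_{e,x_e}$ be a support polynomial. Giving complex values to all variables outside the legs turns $Q$ into a trilinear form. Let $r(Q)$ be the largest border rank of such a form. If $Q$ has a circuit of size $s$, then $r(Q)=O(s)$.

\begin{lemma}[after \cite{Ope26}]\label{lem:share}
Let $\lambda$ be a vertex with values in $[C]$ that lies in two legs $A$ and $B$. Let $e$ be a hyperedge that does not contain $\lambda$. Define a polynomial in new variables by
\[
Q'=\sum_xc_x\sum_{i\in[C]}w_{e,x_e,x_\lambda}\ w_{A,x_A,i}\ w_{B,x_B,i}\prod_{f\notin\{e,A,B\}}w_{f,x_f}.
\]
Then $r(Q')\le3C\,r(Q)$.
\end{lemma}

Here $e$ may or may not be the third leg. The polynomial $Q'$ is again a support polynomial, for the pattern in which $\lambda$ is added to $e$ and a new vertex is added to $A$ and $B$. So the lemma can be iterated.

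\begin{proof}
Let $\zeta$ be a primitive root of unity of order $3C$, and let $\epsilon\ne0$. For $a\in\{0,\dots,3C-1\}$, obtain $Q_a$ from $Q$ by the following substitutions, where $\ell=t_\lambda$:
\begin{align*}
w_{A,t}&\ \mapsto\ \sum_{i\in[C]}\zeta^{a(i-\ell)}\,\epsilon^{\ell i-\ell^2}\,w_{A,t,i},\\
w_{B,t}&\ \mapsto\ \sum_{j\in[C]}\zeta^{-a(j+\ell)}\,\epsilon^{-\ell j}\,w_{B,t,j},\\
w_{e,t}&\ \mapsto\ \sum_{b\in[C]}\zeta^{2ab}\,\epsilon^{b^2}\,w_{e,t,b}.
\end{align*}
Consider a solution with $x_\lambda=\ell$ and a choice of $i,j,b$. Its term in $Q_a$ has the factor $\zeta^{a(i-j+2(b-\ell))}$. Since $|i-j+2(b-\ell)|<3C$, averaging over $a$ cancels the term unless $i-j=2(\ell-b)$. In that case the exponent of $\epsilon$ is
\[
\ell(i-j)-\ell^2+b^2=(\ell-b)^2.
\]
As $\epsilon\to0$, only the terms with $b=\ell$ and $i=j$ remain. Hence $\frac1{3C}\sum_aQ_a\to Q'$.

Now give values to the variables of $Q'$ outside the legs. Each $Q_a$ then arises from $Q$ by giving values to the variables outside the legs and making linear substitutions in the legs. So it has border rank at most $r(Q)$, and the lemma follows.
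\end{proof}

\section{Hardness of spread instances}

A piece is \emph{spread} if $h(u\mid e)>0$ for every hyperedge $e$ and every vertex $u\notin e$.

\begin{theorem}\label{thm:core}
Suppose that Assumption~\ref{ass} holds. If $H$ is cyclic, then no instance with a spread piece is cheap.
\end{theorem}

For the rest of this section, take a counterexample $(H,I,\cS)$ with as few hyperedges as possible, and let $k=|E|$. Since $H$ is cyclic, $k\ge3$. We may assume that $R_e=\cS_e$ for all $e$.

\subsection{Removing separating hyperedges}

\begin{claim}\label{clm:block}
No hyperedge is contained in another, and $V\setminus e$ is connected for every $e\in E$.
\end{claim}
\begin{proof}
Suppose not. We find a cyclic pattern $H'$, formed by a proper subfamily of $E$, and a hyperedge $e$ of $H'$ such that the omitted hyperedges meet $V(H')$ only inside $e$. If $f\subseteq e$ for another hyperedge $f$, omit $f$. If $V\setminus e$ has components $U_1,U_2,\dots$, let $H_i$ consist of $e$ and the hyperedges that meet $U_i$. If all $H_i$ were acyclic, gluing their trees at $e$ would show that $H$ is acyclic. So some $H_i$ can serve as $H'$.

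Let $I'$ be the instance of $H'$ with the same relations as $I$. The restriction of $\cS$ to $V(H')$ is a spread piece of $I'$. We show that $I'$ is cheap, which contradicts minimality.

Let $J'$ be a subinstance of $I'$. For each $e$-tuple of $J'$, choose one element of $\cS$ that extends it, and add the tuples of this element on the omitted hyperedges. This gives a subinstance $J$ of $I$ with $|J|\le k|J'|$, in which every solution of $J'$ extends to a solution. View a support polynomial for $J$ as a polynomial in the variables of $J'$. Its monomials are those of the solutions of $J'$, and their coefficients are nonzero polynomials in the omitted variables. Generic values for the omitted variables therefore give a support polynomial for $J'$.
\end{proof}

\subsection{Adding the labels}

Let $h$ be the profile of $\cS$, and let $\eta>0$ be the minimum of $h(u\mid e)$ over $u\notin e$. For $B\subseteq V$ put $d(B)=\sum_{e\in E}|B\setminus e|$. Fix $g>0$ with $g\,d(V)<\eta$, and let $C=\lceil n^g\rceil$.

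For each hyperedge $e$, each vertex $u\notin e$ and each value $a$, choose a color $\chi_e(u,a)\in[C]$ independently and uniformly. A tuple $t\in R_f$ is \emph{consistent} if, for every $e\ne f$, the color $\chi_e(u,t_u)$ is the same for all $u\in f\setminus e$. Keep only the consistent tuples. Since $V\setminus e$ is connected, a surviving solution has the same $\chi_e$-color on all of $V\setminus e$. We call this color its \emph{label} $\lambda_e$. It can be read from the tuple on any $f\ne e$, because $f\setminus e$ is nonempty.

We regard the labels as new vertices of the pattern. Let $e^+$ be $e$ together with all labels except $\lambda_e$, and let $\bar e$ be $e$ together with all the labels. The consistent tuples form an instance $I^+$ of the pattern with hyperedges $e^+$. Up to renaming it is a subinstance of $I$, so it is cheap. Call a piece of $I^+$ with profile $h^+$ \emph{balanced} if
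\[
h^+(\bar e)=h^+(e^+)+g\qquad\text{for all }e\in E.
\]
The inequality $\le$ holds for every piece, since $\lambda_e$ takes only $C$ values.

\begin{lemma}\label{lem:balanced}
For some choice of the colors, $I^+$ has a balanced piece.
\end{lemma}
\begin{proof}
A solution survives with probability $C^{k-d(V)}$, and a tuple on $e$ survives with probability $C^{k-1-d(e)}$.

Fix $x\in\cS$, and condition on colors of its values under which it survives. Let $x'\in\cS$ agree with $x$ exactly on a set $B\supseteq e$. Then $x'$ survives with the same labels as $x$ with probability $C^{-d(V\setminus B)}$. There are at most $n^{h(V)-h(e)+o(1)}$ such $x'$ with $B=e$, and at most $n^{h(V)-h(e)-\eta+o(1)}$ with $B\ne e$. By the choice of $g$, the expected number of survivors in $\cS$ that agree with $x$ on $\bar e$ is at most
\[
F_e=n^{h(V)-h(e)+o(1)}\,C^{-d(V\setminus e)}.
\]
Call a survivor $x\in\cS$ \emph{good} if this number is at most $2kF_e$ for all $e$. A survivor is good with probability at least $1/2$.

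Let $N$ count the good solutions and let $M_e$ count the surviving tuples on $e$. The variable $N/\Ex N-\frac1k\sum_eM_e/\Ex M_e$ has mean zero, and it is nonpositive when $N=0$. So it is nonnegative for some coloring with $N>0$. For this coloring and every $e$,
\[
\frac N{M_e}\ \ge\ \frac{\Ex N}{k\,\Ex M_e}\ \ge\ \frac{|\cS|\,C^{k-d(V)}}{2k\,|\cS_e|\,C^{k-1-d(e)}}\ =\ C\,F_e\,n^{-o(1)}.
\]
A dense piece of the good solutions has at least $n^{-o(1)}N/F_e\ge n^{-o(1)}CM_e$ restrictions to $\bar e$, and at most $M_e$ restrictions to $e^+$. So it is balanced.
\end{proof}

\subsection{A minimal balanced piece}

By compactness, some balanced piece of $I^+$ minimizes $\sum_eh^+(e^+)$. Let $s_e=h^+(e^+)$ for this piece, and let $J$ be the subinstance formed by its tuples. Choose $Z\in E$ with $\mu=s_Z$ as large as possible, so that
\[
|J|=n^{\mu+o(1)}.
\]
We have $\mu\ge g$, because $Z^+$ contains a label and every label has profile value $g$.

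Call a piece of $J$ \emph{full} if its profile $h'$ satisfies $h'(\bar e)\ge s_e+g$ for all $e$. A full piece is balanced and has $h'(e^+)=s_e$, so it is also a minimizer. A \emph{partner} of a full piece is a hyperedge $e\ne Z$ with $h'(Z^+\mid\bar e)=0$.

\begin{claim}\label{clm:partner}
Every full piece has a partner.
\end{claim}
\begin{proof}
Otherwise, choose $\theta>0$ smaller than $h'(Z^+\mid\bar e)$ for all $e\ne Z$, and apply Lemma~\ref{lem:sample} with $A=Z^+$. For $e\ne Z$ we have $h'(Z^+\mid e^+)\ge h'(Z^+\mid\bar e)>\theta$, so the values on $e^+$ and $\bar e$ do not change. The values on $Z^+$ and $\bar Z$ both drop by $\theta$. The new piece is balanced and has a smaller sum, a contradiction.
\end{proof}

Choose a full piece $\cT$ whose set $\cY$ of partners is minimal under inclusion, and fix $Y\in\cY$. Let $\bar J$ be the instance with hyperedges $\bar e$ obtained by extending each tuple of $J$ on $e^+$ by all $C$ values of $\lambda_e$. It has the same solutions as $J$, but it has many more subinstances.

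\begin{lemma}\label{lem:matching}
Some subinstance $\bar J'$ of $\bar J$ has the following properties. Among its solutions, $x_{\bar Y}$ determines $x_{\bar Z}$. The number $\rho$ of restrictions of its solutions to $\bar Z$ is at least $n^{\mu+g-o(1)}$.
\end{lemma}
\begin{proof}
Partition all the solutions of $J$ by Lemma~\ref{lem:regular}. Let $\gamma=\gamma(n)$ tend to zero. Call a part $\cP$ \emph{thin at $e$} if $|\cP_{\bar e}|\le n^{s_e+g-\gamma}$, and in that case delete the tuples $\cP_{\bar e}$ from $\bar J$. Each tuple on $\bar e$ is used by at most an $n^{-s_e-g+o(1)}$ fraction of $\cT$. If $\gamma$ tends to zero slowly enough, at least half of $\cT$ therefore survives. Every surviving solution lies in a part that is not thin at any hyperedge. Call these parts \emph{thick}.

For a part $\cP$ and $e\ne Z$, let $n^{\delta(\cP,e)}$ be the largest number of restrictions to $Z^+$ within one $\bar e$-fiber of $\cP$. Let $\mathcal O=E\setminus(\cY\cup\{Z\})$, and put
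\[
\kappa=\max_{\cP\text{ thick}}\ \min_{e\in\mathcal O\cup\{Y\}}\delta(\cP,e).
\]
Then $\kappa\to0$. Otherwise, a subsequence of the maximizing parts would be a full piece with all its partners in $\cY\setminus\{Y\}$, contrary to the choice of $\cT$.

For each $e\in\mathcal O\cup\{Y\}$, form the list family for $(\bar e,Z^+)$ that lists all thick parts with $\delta(\cP,e)\le\kappa$. Enlarge the family of $Y$ so that it also lists $\cT$. Every surviving solution is listed by one of these families. Declare the family of $Y$ unique and the others forbidden. No member of $\mathcal O$ is a partner of $\cT$, so the forbidden families list only an $o(1)$ fraction of $\cT$.

Apply Lemma~\ref{lem:delete} to the rest of the surviving part of $\cT$. All solutions of the resulting subinstance are listed by the family of $Y$. So $x_{\bar Y}$ determines $x_{Z^+}$, and hence $x_{\bar Z}$. A dense subset of $\cT$ survives, which gives the bound on $\rho$.
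\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
Let $X$ be any hyperedge other than $Y$ and $Z$, and take $X,Y,Z$ as the legs. Since $J$ is cheap, it has a support polynomial $Q=\sum_xc_x\prod_ew_{e,x_{e^+}}$ with $r(Q)\le n^{\mu+o(1)}$.

Apply Lemma~\ref{lem:share} once for each $e\in E$, to give the label $\lambda_e$ to $e$. Use the legs $X,Y$ for $e=Z$, the legs $X,Z$ for $e=Y$, and the legs $Y,Z$ for each of the other $k-2$ hyperedges. We obtain
\[
Q'=\sum_xc_x\sum_{i,j\in[C]}\ \sum_{l\in[C]^{k-2}}
w_{X,x_{\bar X},i,j}\ w_{Y,x_{\bar Y},i,l}\ w_{Z,x_{\bar Z},j,l}\prod_{e\notin\{X,Y,Z\}}w_{e,x_{\bar e}},
\]
with $r(Q')\le(3C)^k\,r(Q)$.

The variables of $Q'$ are indexed by tuples of $\bar J$. Set to zero those outside the subinstance $\bar J'$ of Lemma~\ref{lem:matching}. For the remaining ones, put $w_{X,t,i,j}=\alpha_{X,t}\,\xi_{ij}$, and put $w_{e,t}=\alpha_{e,t}$ for $e\notin\{X,Y,Z\}$, where the $\alpha$'s are generic constants. The result is
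\[
\sum_{i,j,l}\xi_{ij}\sum_{t,t'}M_{tt'}\ w_{Y,t,i,l}\ w_{Z,t',j,l}.
\]
Here $M_{tt'}$ is the sum of $c_x\prod_{e\ne Y,Z}\alpha_{e,x_{\bar e}}$ over the solutions of $\bar J'$ with $x_{\bar Y}=t$ and $x_{\bar Z}=t'$. Distinct such solutions give distinct monomials in the $\alpha$'s, so $M_{tt'}\ne0$ exactly when one exists.

By Lemma~\ref{lem:matching}, $M$ has $\rho$ nonzero columns and at most one nonzero entry in each row. So it has rank $\rho$, and the form above restricts to $\langle C,C,\rho C^{k-2}\rangle$. Choose a constant $q$ with $\rho C^{k-2}\le C^q$. By \eqref{eq:mm},
\[
r(Q)\ \ge\ \frac{\rho\,C^{k-2}\cdot C^{1+\delta_q}}{2\,(3C)^k}\ =\ \Omega(\rho\,C^{\delta_q-1})\ \ge\ n^{\mu+g\delta_q-o(1)}.
\]
Assumption~\ref{ass} gives $\delta_q>0$, which contradicts $r(Q)\le n^{\mu+o(1)}$.
\end{proof}

\section{From small circuits to plans}\label{sec:plans}

In both theorems, condition~2 implies condition~1 by dynamic programming. We prove the converse directions.

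\subsection{Making dependencies explicit}

A \emph{pair} will mean $(e,u)$ with $e\in E$ and $u\in V\setminus e$. The \emph{type} of a piece is the set of pairs with $h(u\mid e)=0$. For a set $\pi$ of pairs, let $H_\pi$ be the pattern with hyperedges
\[
e_\pi=e\cup\{u:(e,u)\in\pi\}.
\]
If $H_\pi$ is acyclic, its hyperedges are the bags of a tree decomposition of $H$. A piece of type $\pi$ is spread with respect to $H_\pi$, since $h(u\mid e_\pi)=h(u\mid e)>0$ for $u\notin e_\pi$.

A \emph{list system} $\cL$ consists of one list family for each pair. Let $\cL(x)$ be the set of pairs whose families list the solution $x$.

\begin{lemma}\label{lem:purify}
Let $\cA$ be a set of solutions, and let $\cS\subseteq\cA$ be a piece whose type $\pi$ is minimal among the types of the pieces in $\cA$. Any list system can be enlarged to a list system $\cL$ such that
\begin{enumerate}
\item no $x\in\cA$ has $\cL(x)\subsetneq\pi$, and
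\item all but an $o(1)$ fraction of the $x\in\cS$ have $\cL(x)=\pi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Partition $\cA$ by Lemma~\ref{lem:regular}. For a part $\cP$ and a pair $p=(e,u)$, let $n^{\delta(\cP,p)}$ be the largest number of values of $u$ within one $e$-fiber of $\cP$. Put
\[
\kappa=\max_{\cP}\ \min\Bigl\{\min_{p\notin\pi}\delta(\cP,p),\ \max_{p\in\pi}\delta(\cP,p)\Bigr\},
\]
where an empty minimum is $\infty$ and an empty maximum is $0$. Then $\kappa\to0$. Otherwise, a subsequence of the maximizing parts would be a piece whose type is strictly contained in $\pi$.

Enlarge the family of each pair $p$ so that it lists all parts with $\delta(\cP,p)\le\kappa$. Every $x\in\cA$ is now listed either for some pair outside $\pi$ or for all pairs in $\pi$. This gives the first property. Finally, enlarge the families of the pairs in $\pi$ so that they list $\cS$. The other families list only an $o(1)$ fraction of $\cS$.
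\end{proof}

\subsection{Covers}

\begin{proof}[Proof of Theorem~\ref{thm:support}]
We take $c_H$ at least as large as the number of sets of pairs. Suppose that condition~1 holds and condition~2 fails. Then for some $\varepsilon>0$ there is a sequence of hypergraphs in $\cG$, with $n=m\to\infty$, whose homomorphisms cannot be covered by $c_H$ plans of size $n^{1+\varepsilon}$. The corresponding instance is cheap.

Partition its solutions by Lemma~\ref{lem:regular}. Say that a part $\cP$ \emph{fits} $\pi$ if $H_\pi$ is acyclic and $|\cP_{e_\pi}|\le n^{1+\varepsilon/2}$ for all $e$. For large $n$, the restrictions of all the parts that fit $\pi$ form a plan of size at most $n^{1+\varepsilon}$, which outputs these parts. So some part fits no $\pi$. A subsequence of such parts is a piece $\cP$.

Choose a piece $\cS$ whose type $\pi$ is contained in the type of $\cP$ and is minimal among all types. The profile of $\cP$ satisfies $h(e_\pi)=h(e)\le1$ for all $e$. Since $\cP$ does not fit $\pi$, the pattern $H_\pi$ is cyclic.

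Apply Lemma~\ref{lem:purify} with $\cA$ the set of all solutions. Then apply Lemma~\ref{lem:delete} to $\{x\in\cS:\cL(x)=\pi\}$, declaring the pairs in $\pi$ unique and all others forbidden. Every solution of the resulting subinstance has $\cL(x)=\pi$, so it satisfies $x_u=\phi_{e,u}(x_e)$ for all $(e,u)\in\pi$. Delete the tuples on which one of these functions is undefined, and extend the others by the values of the functions. This renames the subinstance as an instance of $H_\pi$ with the same solutions. It is cheap, and it has a spread piece inside $\cS$. This contradicts Theorem~\ref{thm:core}.
\end{proof}

\subsection{Exact counts}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $I$ be an exactly cheap instance. We show that, on a subsequence, the indicator of its solutions is an integer combination of at most $c_H$ plans of size $n^{1+o(1)}$. This proves the theorem, because a failure of condition~2 would give a sequence for which no subsequence has this property.

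We proceed in rounds. After $j$ rounds we have list systems $\cL_1\subseteq\dots\subseteq\cL_j$, sets of pairs $\pi_1,\dots,\pi_j$, and an integer-valued \emph{remainder} $F_j$ on the solutions. The \emph{age} of a pair $p$ in a solution $x$ is the least $i$ with $p\in\cL_i(x)$, or $\infty$ if there is none. The age of $(e,u)$ depends only on $x_e$ and $x_u$. We maintain three invariants.
\begin{itemize}
\item[(a)] $F_j(x)$ is a function of the vector of ages of $x$, and this function does not depend on $n$.
\item[(b)] $1-F_j$ is an integer combination of a bounded number of indicators. In every subinstance $I'$, each of them is the indicator of the output of a plan of size $|I'|\,n^{o(1)}$.
\item[(c)] If $F_j(x)\ne0$, then $\cL_j(x)\not\subseteq\pi_i$ for all $i\le j$.
\end{itemize}
Start with $F_0=1$ and empty lists. If $F_j$ vanishes for infinitely many $n$, we are done.

Otherwise let $\cA=\{x:F_j(x)\ne0\}$. Choose a piece $\cS\subseteq\cA$ of minimal type $\pi$, and obtain $\cL_{j+1}\supseteq\cL_j$ from Lemma~\ref{lem:purify}. Most elements of $\cS$ have $\cL_{j+1}(x)=\pi$, so (c) shows that
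\begin{equation}\label{eq:new}
\pi\not\subseteq\pi_i\qquad\text{for all }i\le j.
\end{equation}
Let $\Sigma$ be the set of age vectors, now for $j+1$ list systems, that are finite exactly on $\pi$. For $\sigma\in\Sigma$, let $A_\sigma$ be the set of solutions whose ages agree with $\sigma$ on $\pi$. By (a), the value $F_j(\sigma)$ is well defined.

\medskip\noindent
{\bf Case 1: $H_\pi$ is cyclic.} We derive a contradiction. On a subsequence, a dense subset of $\cS$ has a single age vector $\sigma\in\Sigma$, and $F_j(\sigma)\ne0$. Apply Lemma~\ref{lem:delete} to this subset, declaring the pairs in $\pi$ unique and all others forbidden. Then delete each tuple $t$ on $e$ such that, for some $(e,u)\in\pi$, the value $\phi_{e,u}(t)$ is undefined or does not have the age prescribed by $\sigma$. Call the result $I'$. A dense subset of $\cS$ survives in $I'$.

Let $x$ be a solution of $I'$. If $x_u=\phi_{e,u}(x_e)$ for all $(e,u)\in\pi$, then $x$ has age vector $\sigma$, so $F_j(x)=F_j(\sigma)$. Otherwise $\cL_{j+1}(x)\subsetneq\pi$, so $F_j(x)=0$ by Lemma~\ref{lem:purify}.

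For a subinstance $J$ of $I'$, let $J^\pi$ be the instance of $H_\pi$ obtained by extending the tuples of $J$ by the functions $\phi_{e,u}$. We have shown that, up to renaming variables,
\[
F_j(\sigma)\,P_{J^\pi}\ =\ P_J\ -\sum_{x\text{ solution of }J}\bigl(1-F_j(x)\bigr)\prod_ew_{e,x_e}.
\]
By exact cheapness and (b), the right side has a circuit of size $|J|\,n^{o(1)}$. Every subinstance of $(I')^\pi$ has the form $J^\pi$, so $(I')^\pi$ is cheap. It has a spread piece inside $\cS$, which contradicts Theorem~\ref{thm:core}.

\medskip\noindent
{\bf Case 2: $H_\pi$ is acyclic.} Put $\pi_{j+1}=\pi$ and
\[
F_{j+1}=F_j-\sum_{\sigma\in\Sigma}F_j(\sigma)\,\mathbf 1_{A_\sigma}.
\]
Invariant (a) is clear. For (b), note that $A_\sigma$ is the output of a plan with bags $e_\pi$. The table of $e_\pi$ extends each tuple on $e$ by the entries of its lists that have the prescribed ages. There are $n^{o(1)}$ such extensions per tuple, in any subinstance.

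For (c), observe that $F_{j+1}(x)=0$ when $\cL_{j+1}(x)=\pi$, and that $F_{j+1}(x)=F_j(x)$ unless $\cL_{j+1}(x)\supseteq\pi$. Let $F_{j+1}(x)\ne0$. If $\cL_{j+1}(x)\supsetneq\pi$, then (c) follows from \eqref{eq:new}. Otherwise $x\in\cA$. Then (c) holds for $i\le j$ as before, and for $i=j+1$ by Lemma~\ref{lem:purify}.

\medskip
By \eqref{eq:new}, no set of pairs is chosen twice. So the number of rounds, and with it the number of plans, is bounded in terms of $H$.
\end{proof}

\section{An explicit bound for simplices}

For simplices the labels can be read directly from the vertices, and we get a bound for every single instance. This section does not use Assumption~\ref{ass}.

\begin{theorem}\label{thm:simplex}
Let $H$ have vertex set $[k]$, $k\ge3$, and hyperedges $e_i=[k]\setminus\{i\}$. Suppose that an instance has $t$ solutions each of whose tuples lies in at most $D$ solutions. Then every support polynomial of the instance needs arithmetic circuits of size $\Omega(tD^{\omega-3})$.
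\end{theorem}
\begin{proof}
Let $Q$ be a support polynomial, take $e_1,e_2,e_3$ as the legs, and let $C=6D$. For $i=1,2,3$, color the values of vertex $i$ at random with $C$ colors, and add this color as a label $\lambda_i$ to all hyperedges containing $i$.

Call a solution \emph{isolated} if, for each $i\le3$, no other solution agrees with it on both $e_i$ and $\lambda_i$. Distinct solutions that agree on $e_i$ differ at $i$. So each of the $t$ given solutions is isolated with probability at least $1-3D/C=1/2$. Fix a coloring with at least $t/2$ isolated solutions.

For $i=1,2,3$, use Lemma~\ref{lem:share} to give $\lambda_i$ to $e_i$, with the other two legs as $A$ and $B$. Set the variables outside the legs to $1$. Keep the leg variables of the isolated solutions, and set the others to $0$. What remains is, up to scaling, a direct sum of at least $t/2$ copies of $\langle C,C,C\rangle$. Hence $(3C)^3\,r(Q)\ge tC^\omega/2$.
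\end{proof}

For the triangle in a complete graph this is the tight bound $n^\omega$. For a graph in which every edge lies in $\Theta(D)$ triangles it is $\Omega(mD^{\omega-2})$, whether or not the graph has any dense part.

\begin{thebibliography}{99}
\small

\bibitem{ANS17} M.~Abo Khamis, H.~Q. Ngo, and D.~Suciu. What do Shannon-type inequalities, submodular width, and disjunctive Datalog have to do with one another? In \emph{PODS}, 2017.

\bibitem{ALPPW26} J.~Alman, B.~Li, N.~Pant, K.~Pratt, and R.~Williams. Finding hypercliques faster than brute force. arXiv:2611.05082, 2026.

\bibitem{ANSTV07} N.~Alon, I.~Newman, A.~Shen, G.~Tardos, and N.~Vereshchagin. Partitioning multi-dimensional sets in a small number of ``uniform'' parts. \emph{European J. Combin.}, 2007.

\bibitem{BGLSS22} S.~K. Bera, L.~Gishboliner, Y.~Levanzov, C.~Seshadhri, and A.~Shapira. Counting subgraphs in degenerate graphs. \emph{J. ACM}, 2022.

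\bibitem{Bre21} M.~Bressan. Faster algorithms for counting subgraphs in sparse graphs. \emph{Algorithmica}, 2021.

\bibitem{BGMR24} M.~Bressan, L.~A. Goldberg, K.~Meeks, and M.~Roth. Counting subgraphs in somewhere dense graphs. \emph{SIAM J. Comput.}, 2024.

\bibitem{BC22} K.~Bringmann and N.~Carmeli. Unbalanced triangle detection and enumeration lower bounds for unions of conjunctive queries. arXiv:2210.11996, 2022.

\bibitem{BCS97} P.~B\"urgisser, M.~Clausen, and M.~A. Shokrollahi. \emph{Algebraic Complexity Theory}. Springer, 1997.

\bibitem{CU13} H.~Cohn and C.~Umans. Fast matrix multiplication using coherent configurations. In \emph{SODA}, 2013.

\bibitem{Cop82} D.~Coppersmith. Rapid multiplication of rectangular matrices. \emph{SIAM J. Comput.}, 1982.

\bibitem{DS12} N.~Dalvi and D.~Suciu. The dichotomy of probabilistic inference for unions of conjunctive queries. \emph{J. ACM}, 2012.

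\bibitem{FKZ23} A.~Z. Fan, P.~Koutris, and H.~Zhao. The fine-grained complexity of Boolean conjunctive queries and sum-product problems. In \emph{ICALP}, 2023.

\bibitem{FKZ24} A.~Z. Fan, P.~Koutris, and H.~Zhao. Tight bounds of circuits for sum-product queries. In \emph{PODS}, 2024.

\bibitem{MM26} Faster min max matrix multiplication. arXiv:2612.21213, 2026.

\bibitem{Fis26} N.~Fischer. The hyperclique hypothesis is false. arXiv:2611.03880, 2026.

\bibitem{FD26} Lower bounds and linear-time dichotomies for conjunctive queries with functional dependencies and partition constraints. arXiv:2612.07381, 2026.

\bibitem{Mar13} D.~Marx. Tractable hypergraph properties for constraint satisfaction and conjunctive queries. \emph{J. ACM}, 2013.

\bibitem{Ope26} OpenAI. An upper bound of 9/4 for the matrix multiplication exponent. Preprint, github.com/openai/math, October 2026.

\bibitem{PS25a} D.~Paul-Pena and C.~Seshadhri. A dichotomy hierarchy for linear time subgraph counting in bounded degeneracy graphs. In \emph{SODA}, 2025.

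\bibitem{PS25} D.~Paul-Pena and C.~Seshadhri. Near-linear time subhypergraph counting in bounded degeneracy hypergraphs. arXiv:2510.16330, 2025.

\bibitem{Uzn26} P.~Uzna\'nski. Rectangular matrix multiplication from polynomial products. arXiv:2610.10494, 2026.

\bibitem{VW26} V.~Vassilevska Williams. Manuscript, 2026. Theorem~1, as cited in \cite{MM26}.

\bibitem{Yan81} M.~Yannakakis. Algorithms for acyclic database schemes. In \emph{VLDB}, 1981.

\end{thebibliography}

\end{document}
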